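\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sz}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\SI}{\Sigma}
\newcommand{\qq}{\mathfrak q}
\newcommand{\rr}{\mathsf r}
\newcommand{\jj}{\mathsf j}
\newcommand{\Arf}{\mathrm{Arf}}
\newcommand{\artanh}{\operatorname{artanh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Critical Kac-Ward determinants and theta functions}
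\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an isoradial graph in a flat surface of genus $g$, the critical Kac-Ward determinants are proportional to determinants of discrete Laplacians only if $g\le 1$. We identify them in every genus. As the mesh tends to zero, their ratios converge to ratios of squared moduli of theta functions, with no assumption on the Riemann surface, the cone angles or the rhombus angles. We also determine the signs of their square roots. This proves the formula for the critical Ising model that Costa-Santos and McCoy found numerically in genus two, and gives the limit law of the homology class of the Ising contours. Finally, on a fixed graph, we express the quotient of the Kac-Ward and Laplacian determinants as a determinant of order $2g-2$.
\end{abstract}

\maketitle

\section{Introduction}

The Ising partition function of a graph drawn on a closed orientable surface of genus $g$ is a signed sum of $2^{2g}$ terms, one for each spin structure. For the critical square lattice on a torus, Ferdinand and Fisher~\cite{FF} found that these terms are asymptotically proportional to the Jacobi theta constants; see~\cite{KSW} for other periodic graphs. Conformal field theory predicts the same in any genus, with the Riemann theta constants of the surface~\cite{AMV}. Costa-Santos and McCoy~\cite{CSM1,CSM2} confirmed this numerically on square and triangular lattices of genus two, and suggested that it holds for all critical lattices and all genera.

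A geometric framework for this question was set up by Cimasoni~\cite{Cim2}. Glue rhombi of side $\delta$ into a closed oriented surface, in such a way that a choice of one diagonal $e$ in each rhombus gives a graph $G$, and the other diagonals its dual. Let $\theta_e$ be the angle between $e$ and the sides of its rhombus. The critical weights are $\nu_e=\tan(\theta_e/2)$, and the partition function $Z(G,\nu)$ is the total weight of the even subgraphs of $G$. The Kac-Ward formula~\cite{Cim1} reads
\[
Z(G,\nu)=2^{-g}\sum_\lambda(-1)^{\Arf(\lambda)}Z_\lambda(G,\nu),\qquad Z_\lambda(G,\nu)^2=\tau_\lambda(G,\nu),
\]
where $\lambda$ runs over the spin structures and $\tau_\lambda$ is a {\em Kac-Ward determinant\/}, which can further be twisted by any character of the fundamental group. The main theorem of~\cite{Cim2} states that, under a condition on the cone angles, the twisted determinants are proportional to those of the discrete Laplacian if $g\le1$, and that this fails if $g\ge2$. The purpose of this article is to find what they are when $g\ge 2$.

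We consider graphs $G_n$ whose mesh tends to zero and whose surfaces converge, away from finitely many points, to a flat surface $\SI$ of genus $g\ge1$ (Definition~\ref{def:conv}). Subdividing the rhombi of any $G$ gives such a sequence, and every compact Riemann surface of positive genus occurs as a limit. After choosing a homology basis, the twisted determinants $\tau_\xi$ are indexed by characteristics $\xi\in\C^{2g}$. Real $\xi$ correspond to unitary characters, and $\lambda\in\{0,\frac12\}^{2g}$ to spin structures. Write $\Theta[\xi]$ for the value at the origin of the theta function of $\SI$ with characteristic $\xi$. Our main result is the following (Theorem~\ref{thm:main}).

\begin{thmintro}
If $G_n$ converges to $\SI$, then
\[
\frac{\tau_\xi(G_n,\nu)}{Z(G_n,\nu)^2}\longrightarrow\frac{4^g\,\Theta[\xi]\,\overline{\Theta[\bar\xi]}}{\big(\sum_{\lambda'}|\Theta[\lambda']|\big)^2}
\qquad\text{and}\qquad
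\frac{Z_\lambda(G_n,\nu)}{Z(G_n,\nu)}\longrightarrow\frac{2^g\,|\Theta[\lambda]|}{\sum_{\lambda'}|\Theta[\lambda']|},
\]
locally uniformly in $\xi\in\C^{2g}$, and for every spin structure $\lambda$.
\end{thmintro}

The cone angles are arbitrary positive numbers, the $\theta_e$ may approach $0$ or $\pi/2$ at any speed, and $\SI$ may have vanishing even theta constants. The second limit is more than the square root of the first, since $Z_\lambda$ is a signed sum whose sign has to be found. These signs are needed for the following probabilistic consequence, in which $\qq_\lambda$ is the quadratic form of $\lambda$.

\begin{thmintro}
Let $\gamma_n$ be a random even subgraph of $G_n$, chosen with probability proportional to its critical weight. For every $h\in H_1(\SI;\Z_2)$,
\[
\mathbb P([\gamma_n]=h)\longrightarrow 2^{-g}\,\frac{\sum_\lambda(-1)^{\qq_\lambda(h)}|\Theta[\lambda]|}{\sum_\lambda|\Theta[\lambda]|}.
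\]
In particular, the limit depends only on the conformal structure of $\SI$.
\end{thmintro}

Our last result involves no limit. It extends the identity of~\cite{Cim2} to every genus, and we state it in the notation of that paper (see Theorem~\ref{thm:Delta}).

\begin{thmintro}
Suppose that the cone angles at the vertices of $G$ are odd multiples of $2\pi$. For every non-trivial unitary character $\varphi$,
\[
\tau^\varphi(G,\nu)=C\,\det\Delta^\varphi(G,c)\,\det(I-i\,\Xi^\varphi),
\]
where $C$ is explicit and independent of $\varphi$, and the operator $\Xi^\varphi$ represents the intersection form on the twisted homology of the surface, a space of dimension $2g-2$.
\end{thmintro}

The closest earlier result is due to Basok~\cite{Bas}. Extending Dub\'edat's work on the torus~\cite{Dub}, he proved the convergence to theta constants for the bipartite dimer model. His surfaces have $2g-2$ cone points of angle $4\pi$ in generic position, and his graphs satisfy regularity assumptions. From these two papers we take the plan of computing the logarithmic derivative of a determinant from the inverse operator near the diagonal. We also rely on ideas of Kenyon~\cite{Ken}, Chelkak-Smirnov~\cite{CS} and Lis~\cite{Lis2}, which are credited where they appear. Remark~\ref{rem:Bas} gives a more detailed comparison. All our limits concern ratios: we do not obtain the asymptotics of $Z(G_n,\nu)$ itself.

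\medskip

Section~\ref{sec:def} fixes the setting and recalls the results that we quote. Section~\ref{sec:spinors} contains the local analysis: an inverse for the Kac-Ward matrix in a disc (Proposition~\ref{prop:P}) and a removable singularity statement (Proposition~\ref{prop:sing}). The three theorems are proved in Section~\ref{sec:det}, which ends with a discussion of $\overline\partial$-torsions.

\section{Kac-Ward matrices on flat surfaces}
\label{sec:def}

We first describe the graphs and the sense in which they converge, then the continuous objects that appear in the limit. The last subsection defines the Kac-Ward matrices for arbitrary cone angles.

\subsection{Isoradial graphs and their limits}

A {\em flat surface\/} is a closed connected oriented surface with a flat metric having finitely many conical singularities. It is a Riemann surface in a natural way. A {\em Euclidean chart\/} is a chart that is an orientation-preserving local isometry to $\C$.

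An {\em isoradial graph of mesh $\delta$\/} is given by a flat surface glued from rhombi of side $\delta$, whose vertices are split into two classes $V=V(G)$ and $V(G^*)$ so that each side joins the two classes. Each rhombus $\lozenge_e$ has one diagonal $e\in E=E(G)$ and one diagonal in the dual graph $G^*$. Its angle at the ends of $e$ is $2\theta_e\in(0,\pi)$, and we set
\[
\nu_e=\tan(\theta_e/2),\qquad c_e=\tan\theta_e,\qquad m_e=\delta^2\sin\theta_e\cos\theta_e.
\]
Thus $e$ has length $2\delta\cos\theta_e$, and $m_e$ is half the area of $\lozenge_e$.

Let $\EE$ be the set of oriented edges. We write $o(e)$, $t(e)$ and $\bar e$ for the origin, terminus and reverse of $e\in\EE$. The edges with origin $v$ form a set $\EE_v$ of size $d_v$, and the cone angle at $v$ is $\vartheta_v=2\sum_{e\in\EE_v}\theta_e$. In a Euclidean chart, $z_e$ is the midpoint of $e$ and $u_e\in S^1$ its direction. If $v$ lies in such a chart, then by telescoping
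\begin{equation}
\label{equ:tel}
\sum_{e\in\EE_v}\sin(\theta_e)\,u_e=0\qquad\text{and}\qquad\sum_{e\in\EE_v}m_e\,u_e^2=0.
\end{equation}

\begin{definition}
\label{def:conv}
Isoradial graphs $G_n\subset\SI_n$ {\em converge\/} to a flat surface $\SI$ if their mesh tends to zero, and if there are a finite set $S\subset\SI$ and orientation-preserving homeomorphisms $h_n\colon\SI\to\SI_n$ with the following property. Each point of $\SI\setminus S$ has a neighborhood $U$ with a Euclidean chart $z$, such that for large $n$ the set $h_n(U)$ has a Euclidean chart $z_n$, and $z_n\circ h_n\to z$ in $C^\infty$.
\end{definition}

Nothing is required of $G_n$ in shrinking neighborhoods of $S$. This freedom will be used in Lemma~\ref{lemma:sign}. We identify $\SI_n$ with $\SI$ by $h_n$, always read $G_n$ in the charts $z_n$, and often drop the index $n$. Note that the rhombi meeting a given compact subset of $\SI\setminus S$ become uniformly small, and eventually contain no singularity.

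\begin{remark}
Given any isoradial graph $G\subset\SI$, cutting each rhombus into $n^2$ equal ones gives a sequence converging to $\SI$. The lattices of~\cite{CSM1,CSM2} are further examples, with two cone points of angle $4\pi$.

Every compact Riemann surface of positive genus is a limit. Indeed, take the flat metric of a holomorphic $1$-form $\omega$, and a non-empty finite set $S$ containing its zeros. Add to $\omega$ small closed forms vanishing near $S$, so as to make all periods relative to $S$ lie in $\mathbb Q[i]$. The local primitives of the new form are the charts of a flat surface $\SI_n$ which covers a square torus, with branching over one point. It remains to lift a fine checkerboard.
\end{remark}

\subsection{Spin structures and theta functions}
\label{sub:theta}

A spin structure is a double cover of the bundle of tangent directions that is non-trivial on each fiber. We call the two lifts of a direction its {\em roots\/}. When a root of the radial direction is followed along a small circle around any point, singular or not, it changes sign. Spin structures correspond to holomorphic square roots $L$ of the canonical bundle~\cite{Ati}, and to quadratic forms on $H_1(\SI;\Z_2)$~\cite{Joh}. The Arf invariant of the form is the parity of $\dim H^0(\SI,L)$.

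In a Euclidean chart with a choice of $\sqrt{dz}$, the roots of $u\in S^1$ are the two numbers $s$ with $s^2=u$. A section $F\sqrt{dz}$ of $L$ takes the value $Fs$ on the root $s$. We carry spin structures to $\SI_n$ by $h_n$, and choose $\sqrt{dz_n}$ close to $\sqrt{dz}$. The transition factors between the charts $z_n$ then converge to those of $L$.

Fix a symplectic basis $\mathsf a_j,\mathsf b_j$ of $H_1(\SI;\Z)$. Let $\omega=(\omega_1,\dots,\omega_g)$ be the normalized holomorphic forms and $\Omega$ the period matrix. For $\xi=(p,q)\in\C^g\times\C^g$, set
\[
\Theta[\xi](\zeta)=\sum_{k\in\Z^g}\exp\big(\pi i\,(k+p)\cdot\Omega(k+p)+2\pi i\,(k+p)\cdot(\zeta+q)\big).
\]
We write $\Theta[\xi]=\Theta[\xi](0)$, which is even in $\xi$, and introduce the entire function
\[
\TT(\xi)=\Theta[\xi]\,\overline{\Theta[\bar\xi]}.
\]
Choose smooth real closed $1$-forms $\alpha_j,\beta_j$ dual to the homology basis and vanishing near $S$. Put
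\[
A_\xi=2\pi i\sum_j(p_j\alpha_j-q_j\beta_j),\qquad\varphi_\xi(\gamma)=\exp\int_\gamma A_\xi
\]
for any path $\gamma$. Note that $\overline{A_\xi}=A_{-\bar\xi}$.

We shall use the following classical facts~\cite{Fay,Mum}. The homology basis determines a spin structure $L$, fixed from now on, such that $L$ has a non-zero holomorphic section with multipliers $\varphi_\xi$ if and only if $\Theta[\xi]=0$. Otherwise, for each $z'$, it has a unique section with these multipliers whose only singularity is a simple pole of residue $1$ at $z'$. This is the {\em Szeg\H o kernel\/}, the quotient of $\Theta[\xi](\int_{z'}^z\omega)/\Theta[\xi]$ by the prime form. It satisfies
\begin{equation}
\label{equ:Szego}
\Sz_\xi(z,z')=\frac1{z-z'}+r_\xi(z')+O(z-z'),\qquad r_\xi\,dz=\sum_j\frac{\partial\log\Theta[\xi]}{\partial q_j}\,\omega_j.
\end{equation}
The spin structures are the twists of $L$ by $\varphi_\lambda$ with $\lambda\in\{0,\frac12\}^{2g}$, and we denote their quadratic forms by $\qq_\lambda$. The constants $\Theta[\lambda]$ vanish when $\Arf(\lambda)=1$, and they are not all zero.

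\subsection{The twisted Kac-Ward matrices}

A {\em rooted edge\/} is a pair $(e,s)$, where $e\in\EE$ and $s$ is a root of its direction. Let $\LL$ be the space of complex functions on rooted edges with $y(e,-s)=-y(e,s)$. Choosing one root for each $e\in\EE$ identifies $\LL$ with $\C^\EE$; matrices and sums over $\EE$ refer to such a choice. Define
\[
(Jy)(e,s)=\varphi_\xi(e)\,y(\bar e,is),\qquad(Ry)(e,s)=y(e^+,s^+),
\]
where $(e^+,s^+)$ is the next rooted edge reached by turning counterclockwise around $o(e)$. Then $J^2=-I$ and $\det J=1$, while $R^{d_v}=-I$ on the block $\EE_v$. On this block, set
\[
N=R+R^2+\dots+R^{d_v-1}=(I-R)^{-1}(I+R).
\]
The matrix $N$ is real and skew-symmetric. So is $J$ wherever $\varphi_\xi=1$.

\begin{definition}
For edge weights $x$, viewed as a diagonal matrix, the {\em twisted Kac-Ward determinant\/} is $\tau_\xi(G,x)=\det(I-T)$, where $T=xJ^{-1}N$.
\end{definition}

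Explicitly, $(Ty)(e,s)=x_e\varphi_\xi(e)\sum y(e',s')$, the sum being over the edges $e'\ne\bar e$ leaving $t(e)$, with $s'$ obtained by following $s$ through the turn from $e$ to $e'$. The product of the entries of $T$ along a closed path is therefore its weight, times its character, times the sign given by its winding number with respect to $L$. The determinant depends only on these products. For $\xi=\lambda$ it is thus the determinant of~\cite{Cim1}, where it is proved that
\begin{equation}
\label{equ:KW}
\tau_\lambda(G,x)=Z_\lambda(G,x)^2,\qquad Z(G,x)=2^{-g}\sum_\lambda(-1)^{\Arf(\lambda)}Z_\lambda(G,x).
\end{equation}
Here $Z=\sum_\gamma\prod_{e\in\gamma}x_e$ and $Z_\lambda=\sum_\gamma(-1)^{\qq_\lambda(\gamma)}\prod_{e\in\gamma}x_e$, both sums being over even subgraphs. For the same reason, if all cone angles are odd multiples of $2\pi$ and $\xi$ is real, then $\tau_\xi$ is the determinant $\tau^\varphi$ of~\cite{Cim2}, with $\varphi$ the product of $\varphi_\xi$ and of the cocycle representing $L$.

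As in~\cite{CCK}, it is convenient to pass to the matrix
\begin{equation}
\label{equ:K}
K=K_\xi=N-\nu^{-1}J,\qquad\text{for which}\quad\tau_\xi(G,\nu)=\det(\nu JK)=\prod_{e\in E}\nu_e^2\;\det K.
\end{equation}
A function on $\SI$ acts on $\LL$ through its value at $o(e)$, and commutes with $N$. If $A_\xi=d\phi$ in some disc, then $e^\phi K_\xi e^{-\phi}$ agrees there with the real skew-symmetric matrix $K_0$.

The next bound is due to Lis~\cite{Lis2}. We will use it twice, and recall its proof.

\begin{lemma}
\label{lemma:norm}
If $\vartheta_v\le2\pi$, then the block of $\nu^{1/2}N\nu^{1/2}$ at $v$ has norm at most $1$.
\end{lemma}
\begin{proof}
This block is real and skew-symmetric, so it suffices to bound its eigenvalues $i\rho$. The equation $N\nu y=i\rho y$ is equivalent to $R(i\rho+\nu)y=(i\rho-\nu)y$. Going once around $v$, we get $\prod_{e\in\EE_v}\frac{\rho+i\nu_e}{\rho-i\nu_e}=-1$. This is impossible for $|\rho|>1$, since then $0<2\sum_e\arctan(\nu_e/|\rho|)<\sum_e\theta_e\le\pi$.
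\end{proof}

\section{Discrete holomorphic spinors}
\label{sec:spinors}

This section is local, so we take $K=K_0$ throughout. We identify the kernel of $K$ with the s-holomorphic functions of~\cite{CS}, and study their limits, first at regular points and then at the points of $S$. None of the constants depends on the angles $\theta_e$.

\subsection{The kernel of $K$}

A {\em spinor\/} $\psi$ assigns to each $e\in E$ a complex function $\psi_e$ on the circle of roots at $z_e$, which is $\R$-linear in $s$. We write $|\psi_e|=\max_s|\psi_e(s)|$, and regard $\psi$ as constant on each rhombus. The formula
\[
y(e,s)=\sin(\theta_e/2)\,\psi_e(s)
\]
identifies spinors with elements of $\LL$, and gives $(\nu^{-1}Jy)(e,s)=\cos(\theta_e/2)\,\psi_e(is)$.

Orient the sides of the rhombi from $V(G^*)$ to $V(G)$. A spinor is {\em s-holomorphic\/} across the side between $\lozenge_e$ and $\lozenge_{e'}$ if $\psi_e$ and $\psi_{e'}$ agree on the roots of that side. Versions of the following lemma appear in~\cite{Lis1,Cim3}.

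\begin{lemma}
\label{lemma:ker}
The function $Ky$ vanishes on $\EE_v$ if and only if $\psi$ is s-holomorphic across all the sides ending at $v$.
\end{lemma}
\begin{proof}
The sides of $\lozenge_e$ ending at $o(e)$ have roots $ise^{\pm i\theta_e/2}$, and
\begin{equation}
\label{equ:side}
\psi_e(ise^{\pm i\theta_e/2})=\cos(\theta_e/2)\,\psi_e(is)\mp\sin(\theta_e/2)\,\psi_e(s).
\end{equation}
This is the value of $(\nu^{-1}J\mp I)y$ at $(e,s)$. Hence $(I-R)Ky=R(\nu^{-1}J+I)y-(\nu^{-1}J-I)y$ lists the jumps of $\psi$ across these sides. It remains to note that $I-R$ is invertible.
\end{proof}

\subsection{A local inverse}

Let $U\subset\C$ be an open disc in a Euclidean chart, such that all rhombi meeting $U$ lie in the chart. We say that $e$ is in $U$ if $\lozenge_e\subset U$.

\begin{proposition}
\label{prop:P}
For $e,e'$ in $U$, there are complex-valued $\R$-bilinear forms $\PP_{e,e'}(s,s')$ with the following properties.
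\begin{enumerate}
\item[(i)] The matrix $P((e,s),(e',s'))=\frac{i\delta}\pi\sin\frac{\theta_e}2\sin\frac{\theta_{e'}}2\,\PP_{e,e'}(s,s')$ is skew-symmetric, and $KP=I$ on the rows $\EE_v$ whenever all edges at $v$ are in $U$.
\item[(ii)] If $s^2=u_e$, then $\PP_{e,e}(is,s)$ depends only on $\theta_e$ and $\delta$.
\item[(iii)] There is an absolute constant $C$ such that, if $|z_e-z_{e'}|\ge C\delta$,
\[
\Big|\PP_{e,e'}(s,s')-2i\Im\frac{ss'}{z_e-z_{e'}}\Big|\le\frac{C\delta}{|z_e-z_{e'}|^2}.
\]
\end{enumerate}
\end{proposition}

We use Kenyon's integrals of discrete exponentials~\cite{Ken}, which were adapted to the Ising model in~\cite{BdT}. These works deal with tilings of the whole plane, and our tiling need not extend to one. We shall therefore control the exponentials along straight segments instead of lattice paths. (For other estimates that allow thin faces, see~\cite{CLR,DS}.)

By scaling, we may assume $\delta=1$. Given an odd function $k$ on $S^1$, there is a continuous function $h_k$ on $U$, unique up to a constant, which is affine on each rhombus and increases by $k(a)$ along each side $[x,x+a]$. In a given rhombus, write a unit vector $u$ as $\alpha a+\beta b$, where $a,b$ are suitably oriented sides and $\alpha\ge\beta\ge0$. The derivative of $h_k$ in the direction $u$ is then
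\begin{equation}
\label{equ:h}
\partial_uh_k=\alpha k(a)+\beta k(b).
\end{equation}
The {\em discrete exponential\/} $X_w$ is the function on the vertices of the rhombi which equals $1$ at some fixed vertex of $G^*$ and satisfies
\[
X_w(x+a)=\frac{1+wa}{1-wa}\,X_w(x)
\]
along each side. It is rational in $w$, with zeros and poles on the unit circle only. Moreover, $X_{-w}=1/X_w$, and $\overline{X_{1/\bar w}}=\pm X_w$ with the sign $+$ on $V(G^*)$.

For $e\ne e'$, call $u\in S^1$ {\em admissible\/} if some segment of direction $u$ goes from the interior of $\lozenge_{e'}$ to the interior of $\lozenge_e$. By convexity, these directions form an open arc.

\begin{lemma}
\label{lemma:exp}
Let $x,x'$ be vertices of rhombi in $U$, and set $Y(w)=X_w(x)/X_w(x')$.
\begin{enumerate}
\item[(a)] If $x\in\lozenge_e$, $x'\in\lozenge_{e'}$ and $u$ is admissible, then $Y$ has no pole at $-\bar u$.
\item[(b)] If $x-x'\in u\R_+$, then $|Y(-\rho\bar u)|\le\exp\big(-\frac{2\rho}{1+\rho^2}|x-x'|\big)$ for all $\rho>0$.
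\item[(c)] If $|w|\le\frac12$, then $Y(w)=\exp\big(2w(x-x')+O(|w|^3|x-x'|)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $k(\pm u)=\pm1$, and $k=0$ elsewhere. The order of $Y$ at $-\bar u$ is $h_k(x)-h_k(x')$. In a rhombus with a side parallel to $u$ we have $\partial_uh_k=1$, and in any other rhombus $h_k$ is constant. So $h_k$ does not decrease along the given segment. This segment leaves $\lozenge_{e'}$ at a point where $h_k|_{\lozenge_{e'}}$ is maximal, and enters $\lozenge_e$ at a point where $h_k|_{\lozenge_e}$ is minimal. Hence $h_k(x)\ge h_k(x')$.

(b) By continuity, we may take $\rho\ne1$. Put $\sigma=\frac{2\rho}{1+\rho^2}$. Then $-\log|Y(-\rho\bar u)|=h_k(x)-h_k(x')$ for $k(a)=\artanh(\sigma\langle a,u\rangle)$. In the notation of~\eqref{equ:h},
\[
\langle a,u\rangle\pm\langle b,u\rangle=(\alpha\pm\beta)(1\pm\langle a,b\rangle)\ge0,
\]
so $\langle a,u\rangle\ge|\langle b,u\rangle|$. The function $\ell(t)=\artanh(\sigma t)-\sigma t$ is odd and increasing. Therefore $\partial_uh_k=\sigma+\alpha\ell(\langle a,u\rangle)+\beta\ell(\langle b,u\rangle)\ge\sigma$, and we integrate from $x'$ to $x$.

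(c) The error term is $h_k(x)-h_k(x')$ for $k(a)=2\artanh(wa)-2wa$. Both the supremum and the Lipschitz constant of $k$ are $O(|w|^3)$. The triangle inequality gives $\alpha-\beta\le1$, and then $\beta|a+b|\le2$. Hence $\partial_uh_k=(\alpha-\beta)k(a)+\beta(k(a)-k(-b))=O(|w|^3)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:P}]
Let $f\in V(G^*)$ be a vertex of $\lozenge_e$, and $a,b$ the sides of $\lozenge_e$ issued from $f$. Set
\[
\Psi^w_e(s)=X_w(f)\,\frac{s-wab\,\bar s}{(1-wa)(1-wb)}.
\]
The other choice of $f$ gives the same value, and $\overline{\Psi^{1/\bar w}_e(s)}=-w\Psi^w_e(s)$. If $s^2=a$, then
\[
s\,\Psi^w_e(s)=\frac{X_w(f+a)-X_w(f)}{2w}.
\]
This shows that $\Psi^w$ is s-holomorphic. Opposite sides of $\lozenge_e$ have opposite orientations, hence orthogonal roots. So for every $s\in S^1$, the number $\Psi^w_e(s)$ is a linear combination of the $X_w(x)/w$, for $x$ a vertex of $\lozenge_e$, with bounded coefficients independent of $w$.

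Consider the integral along the ray $-\bar u\R_+$
\[
\PP^u_{e,e'}(s,s')=-2\int_0^{-\bar u\infty}\Psi^w_e(s)\,\Psi^{-w}_{e'}(s')\,dw.
\]
The integrand is regular at $0$ and $O(w^{-2})$ at infinity. Changing $w$ to $-w$ gives
\begin{equation}
\label{equ:skew}
\PP^u_{e,e'}(s,s')=-\PP^{-u}_{e',e}(s',s).
\end{equation}
For $e\ne e'$, we set $\PP_{e,e'}=\PP^u_{e,e'}$ with $u$ admissible. By Lemma~\ref{lemma:exp}(a), this is well defined and independent of $u$. If two rhombi other than $\lozenge_{e'}$ share a side, the direction from $z_{e'}$ to the midpoint of this side is admissible for both. Hence $\PP_{\cdot,e'}(\cdot,s')$ is s-holomorphic across it.

On the diagonal, we set $\PP_{e',e'}(s,\cdot)=\PP^{-s^2}_{e',e'}(s,\cdot)$ when $s$ is a root of either orientation of $e'$, and extend linearly. All these definitions are invariant under rotations of the chart, which gives (ii).

To prove (i), assume $u_{e'}=1$ and write $\theta=\theta_{e'}$, $\PP^\pm=\PP^{\pm1}_{e',e'}$. Then
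\begin{equation}
\label{equ:jump}
(\PP^+-\PP^-)(s,s')=2\int_\R\frac{(s+w\bar s)(s'-w\bar s')}{1-2w^2\cos2\theta+w^4}\,dw=\frac{2\pi i}{\sin\theta}\Im(ss').
\end{equation}
This vanishes at $(1,1)$ and at $(i,i)$. Together with~\eqref{equ:skew}, this shows that $P$ is skew-symmetric.

Now let $y\in\LL$ correspond to the spinor $\PP_{\cdot,e'}(\cdot,1)$. By Lemma~\ref{lemma:ker}, $Ky$ vanishes at all vertices but the ends of $e'$. The direction $-1$ is admissible for the two neighbors of $\lozenge_{e'}$ at $o(e')$. So $Ky$ would also vanish at $o(e')$ if the value of the spinor on $e'$ were $\PP^-(\cdot,1)$. This replacement changes $y$ only at $\bar e'$, and the only row at $o(e')$ involving $\bar e'$ is that of $e'$. The same argument applies at $t(e')$ with $\PP^+$. By~\eqref{equ:jump}, the two remaining values are
\begin{align*}
(Ky)(e',1)&=-\cos(\theta/2)\,(\PP^+-\PP^-)(i,1)=\frac{\pi}{i\sin(\theta/2)},\\
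(Ky)(\bar e',i)&=-\cos(\theta/2)\,(\PP^--\PP^+)(-1,1)=0.
\end{align*}
This proves (i).

For (iii), write $z_e-z_{e'}=d\,u$ with $d>0$ large, and integrate along $w=-\rho\bar u$. Fix a small absolute constant $\rho_0$. For $\rho\le\rho_0$, Lemma~\ref{lemma:exp}(c) shows that the integrand is
\[
ss'e^{-2\rho d}+O\big((\rho+\rho^3d)e^{-\rho d}\big).
\]
This range therefore contributes $ss'/(z_e-z_{e'})+O(d^{-2})$. By the symmetry $w\mapsto1/\bar w$, the range $\rho\ge1/\rho_0$ contributes minus the complex conjugate.

The middle range gives a bounded combination of sixteen integrals $\int Y(w)w^{-2}dw$, one for each pair of vertices $x\in\lozenge_e$, $x'\in\lozenge_{e'}$. In each of them, turn $u$ to the direction of $x-x'$. The angle is $O(1/d)$, and the intermediate directions are admissible, so no pole is crossed. The integrand is exponentially small in $d$ on the new segment by (b), and on the two connecting arcs by (c) and the symmetry.
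\end{proof}

We now let the mesh go to zero. We say that spinors $\psi_n$ {\em converge to\/} a pair of functions $(F_1,F_2)$ if $\psi_{n,e}(s)-F_1(z_e)s-\overline{F_2(z_e)s}$ tends to zero locally uniformly. Both $F_1$ and $F_2$ then transform as sections of $L$.

\begin{lemma}
\label{lemma:compact}
Let $\psi_n$ be s-holomorphic in a disc $U$, and bounded in $L^1$ on the complement of a compact subset of $U$. Then a subsequence converges in $U$ to a pair of holomorphic functions.
\end{lemma}
\begin{proof}
Let $\chi$ be smooth with compact support in $U$, and equal to $1$ on an open disc $U'$ containing the given compact set. Write $d\chi(e)=\chi(t(e))-\chi(o(e))$. Since $Ky=0$, we have $K(\chi y)=-d\chi\,\nu^{-1}Jy$. Transposing Proposition~\ref{prop:P}(i) gives $\chi y=PK(\chi y)$. For $e$ in $U'$, this reads
\[
\psi_e(s)=\frac\delta{2\pi i}\sum_{e'\in\EE}\sin(\theta_{e'})\,d\chi(e')\,\psi_{e'}(is')\,\PP_{e,e'}(s,s').
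\]
As $\delta\sin(\theta_{e'})|d\chi(e')|\le Cm_{e'}$, the moduli of the coefficients of the $\PP_{e,e'}$ have a bounded sum. By (iii), we get $\psi_e(s)=F_{1,n}(z_e)s+\overline{F_{2,n}(z_e)s}+O(\delta)$ on compact subsets of $U'$, where $F_{1,n}$ and $F_{2,n}$ are holomorphic and uniformly bounded there. Montel's theorem and a diagonal extraction complete the proof.
\end{proof}

\subsection{Removing the singularities}

Let $G_n$ converge to $\SI$. Let $W\subset\SI$ be a closed disc with smooth boundary, and $x$ an interior point such that $W\cap S\subset\{x\}$. We denote by $\|\psi\|_{\partial W}$ the maximum of $|\psi_e|$ over the rhombi meeting $\partial W$.

\begin{proposition}
\label{prop:sing}
Let $\psi_n$ be s-holomorphic in a fixed neighborhood of $W$.
\begin{enumerate}
\item[(i)] For large $n$, if $\|\psi_n\|_{\partial W}=0$, then $\psi_n$ vanishes on $W$.
\item[(ii)] If $\|\psi_n\|_{\partial W}$ is bounded, then a subsequence converges in the interior of $W\setminus\{x\}$ to a pair of sections of $L$ that extend holomorphically to $x$.
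\end{enumerate}
\end{proposition}

The real and imaginary parts of an s-holomorphic spinor are s-holomorphic. So we may assume that $\psi$ is real, that is, $\psi_e(s)=2\Re(F_es)$. The proof uses the discrete primitive $H$ of $F^2$ from~\cite{CS}.

Let $Q$ be equal to $\delta$ on $V(G)$ and to $0$ on $V(G^*)$, and affine on the two triangles into which each rhombus is cut by its shorter diagonal. Then $|dQ|\le\sqrt2$. On $\lozenge_e$, set
\begin{equation}
\label{equ:H}
dH=2\Re(F_e^2\,dz)+2|F_e|^2\,dQ.
\end{equation}
The integral of this form along a side with root $s$ is $\delta\psi_e(s)^2$, which is the same for both adjacent rhombi. So~\eqref{equ:H} defines a continuous piecewise affine function $H$ near $W$, cone points included. It does not decrease along the oriented sides, and for a rooted edge $(e,s)$,
\begin{equation}
\label{equ:dH}
H(t(e))-H(o(e))=4\delta\cos\theta_e\,\Re(F_e^2u_e)=\delta\cos\theta_e\,\big(\psi_e(s)^2-\psi_e(is)^2\big).
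\end{equation}
Note also the following duality: $s\mapsto\psi(is)$ is s-holomorphic for $G^*$, and its primitive is $-H$.

The first part of the next lemma is known for arbitrary weights~\cite{Che}, and the second is from~\cite{CS}. Both have short proofs in our notation.

\begin{lemma}
\label{lemma:H}
\begin{enumerate}
\item[(a)] The maximum and the minimum of $H$ over the rhombi meeting $W$ are attained on rhombi meeting $\partial W$.
\item[(b)] If $\vartheta_v=2\pi$, then $\nabla^2H(v):=\sum_{e\in\EE_v}c_e\,(H(t(e))-H(v))\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The maximum is attained at some $v\in V(G)$. Suppose that no rhombus at $v$ meets $\partial W$. By~\eqref{equ:dH}, $|\psi_e(s)|\le|\psi_e(is)|$ for all $e\in\EE_v$. Since $\theta_e<\pi/2$, the two values~\eqref{equ:side} are then both positive, both negative, or both zero. But the values on successive sides change sign after a full turn around $v$. Hence they all vanish, and $H$ is maximal at all neighbors of $v$. As $G$ is connected, we eventually reach a rhombus meeting $\partial W$. The case of the minimum follows by duality.

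(b) Since $Ky=0$, we have $(Ny)(e,s)=\cos(\theta_e/2)\psi_e(is)$. So~\eqref{equ:dH} gives
\[
\nabla^2H(v)=2\delta\big(\|\nu^{-1/2}y\|^2-\|\nu^{1/2}Ny\|^2\big),
\]
with norms taken on $\EE_v$. This is non-negative by Lemma~\ref{lemma:norm}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sing}]
By~\eqref{equ:H}, the oscillation of $H_n$ on the rhombi meeting $\partial W$ is at most $C\|\psi_n\|^2_{\partial W}$. By Lemma~\ref{lemma:H}(a), the same holds on the rhombi meeting $W$. This proves (i), and in case (ii) it allows us to assume $0\le H_n\le M$, with $M$ independent of $n$.

Let $\chi\ge0$ be smooth and supported in a Euclidean chart inside $W\setminus\{x\}$. Taylor's formula and~\eqref{equ:tel} give $|\nabla^2\chi(v)|\le C\sum_{e\in\EE_v}m_e$. On the support of $\chi$, Lemma~\ref{lemma:H}(b) and~\eqref{equ:dH} give
\[
\nabla^2(H^2)(v)\ge\sum_{e\in\EE_v}c_e\,(H(t(e))-H(v))^2=16\sum_{e\in\EE_v}m_e\big(\Re(F_e^2u_e)\big)^2.
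\]
Multiplying by $\chi$ and summing by parts, we obtain
\[
16\sum_{e\in\EE}\chi(o(e))\,m_e\big(\Re(F_e^2u_e)\big)^2\le M^2\sum_v|\nabla^2\chi(v)|\le CM^2.
\]
The same argument for $M-H$ on $G^*$ bounds $\Im(F_e^2u_e)$. Thus $\psi_n$ is locally bounded in $L^4$ away from $x$. By Lemma~\ref{lemma:compact}, along a subsequence, $F_n$ converges locally uniformly to a holomorphic section $F\sqrt{dz}$ of $L$ on the punctured disc.

By~\eqref{equ:H}, the $H_n$ are now locally uniformly Lipschitz there, so we may assume that they converge to a bounded function $H$. The forms $dQ_n$ are bounded and $Q_n\to0$, so they tend weakly to zero. Hence $dH=2\Re(F^2dz)$. A bounded harmonic function on a punctured disc extends to the puncture. Therefore $F^2dz=\partial H$ is holomorphic at $x$, and so is $F\sqrt{dz}$.
\end{proof}

\section{The critical Kac-Ward determinants}
\label{sec:det}

In the first three subsections, $G_n$ converges to a flat surface $\SI$ of genus $g\ge1$. We find the behavior of $K_\xi^{-1}$ on the diagonal, deduce the limit of the ratios of determinants, and then fix the signs of their square roots. The last two subsections deal with the discrete Laplacian and with the $\overline\partial$-torsion.

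\subsection{The inverse Kac-Ward matrix}

\begin{proposition}
\label{prop:inv}
Let $\xi$ range over a compact subset of $\{\TT\ne0\}$. For large $n$, all the matrices $K_\xi$ are invertible. Uniformly in $\xi$, and in the rooted edges $(e,s)$ of a compact subset of a chart in $\SI\setminus S$,
\begin{multline*}
\varphi_\xi(e)\,K_\xi^{-1}((\bar e,is),(e,s))\\
=\frac{i\delta}\pi\sin^2\frac{\theta_e}2\,\Big(\PP_{e,e}(is,s)+i\,r_\xi(z_e)u_e+i\,\overline{r_{-\bar\xi}(z_e)u_e}+o(1)\Big).
\end{multline*}
\end{proposition}
\begin{proof}
It suffices to consider sequences $\xi_n\to\xi$ and rooted edges $(e_n,s_n)$ with $z_{e_n}\to z'\notin S$ and $s_n\to s'$. In a disc where $A_{\xi_n}=d\phi_n$, we represent $y\in\LL$ by the spinor of $e^{\phi_n}y$. We cover $\SI$ by finitely many such discs and choose convergent primitives $\phi_n$, so that the sizes of the different representatives are comparable.

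Let $U$ be a small Euclidean disc around $z'$, and take $\PP$ from a slightly larger one. Remove from $\SI$ a smaller open disc around $z'$, and small open discs around the points of $S$. Call the remaining compact set $\SI^\circ$. Suppose that $y_n\in\LL$ and $t_n\ge0$ satisfy
\begin{equation}
\label{equ:source}
K_{\xi_n}y_n=t_n\,\frac{\pi\,e^{-\phi_n(o(e_n))}}{i\delta\sin(\theta_{e_n}/2)}\,\mathbf 1_{(e_n,s_n)},
\end{equation}
where $\phi_n$ is the primitive used on $U$. Let $\psi_n$ represent $y_n$, and let $M_n$ be its maximal size on the rhombi meeting $\SI^\circ$. By Lemma~\ref{lemma:ker} and Proposition~\ref{prop:P}(i), $\psi_n$ is s-holomorphic away from $e_n$, and
\[
\psi'_n=\psi_n-t_n\PP_{\cdot,e_n}(\cdot,s_n)
\]
is s-holomorphic in $U$.

Assume for the moment that $M_n$ is bounded and that $t_n\to t$. Apply Lemma~\ref{lemma:compact} to $\psi'_n$ in $U$, and to $\psi_n$ in the interior of $\SI^\circ$. Apply Proposition~\ref{prop:sing}(ii) in discs around the points of $S$, slightly larger than the removed ones. Along a subsequence, $\psi_n$ converges on $\SI\setminus(S\cup\{z'\})$ to a pair $(F_1,F_2)$ of sections of $L$, with multipliers $\varphi_\xi$ and $\varphi_{-\bar\xi}$, which are holomorphic on $\SI\setminus\{z'\}$. By Proposition~\ref{prop:P}(iii), they have at most simple poles at $z'$, with residues $ts'$ and $-ts'$. Since $\TT(\xi)\ne0$, this forces
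\begin{equation}
\label{equ:limit}
F_1=ts'\,\Sz_\xi(\cdot,z'),\qquad F_2=-ts'\,\Sz_{-\bar\xi}(\cdot,z').
\end{equation}
In particular, no subsequence of solutions of~\eqref{equ:source} can have $M_n=1$ and $t_n\to0$.

By Proposition~\ref{prop:sing}(i), a non-zero element of the kernel of $K_{\xi_n}$ has $M_n>0$, and can be normalized so that $M_n=1$. Hence $K_{\xi_n}$ is invertible for large $n$. Now solve~\eqref{equ:source} with $t_n=1$. Then $M_n$ is bounded, for otherwise dividing by $M_n$ would give the excluded situation. So~\eqref{equ:limit} holds with $t=1$, and $\psi'_n$ converges in $U$ to the regular part of $(F_1,F_2)$. By~\eqref{equ:Szego},
\[
\psi'_{n,e_n}(is_n)\longrightarrow i\,r_\xi(z')s'^2+i\,\overline{r_{-\bar\xi}(z')s'^2}.
\]
Finally, $e^{\phi_n(t(e_n))}y_n(\bar e_n,is_n)=\sin(\theta_{e_n}/2)\,\psi_{n,e_n}(is_n)$, and the statement follows from~\eqref{equ:source}.
\end{proof}

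\subsection{Ratios of determinants}

\begin{proposition}
\label{prop:ratio}
If $\TT(\xi_0)\ne0$, then $\tau_\xi(G_n,\nu)/\tau_{\xi_0}(G_n,\nu)$ converges to $\TT(\xi)/\TT(\xi_0)$, locally uniformly in $\xi\in\C^{2g}$.
\end{proposition}
\begin{proof}
Let $\partial$ denote the derivative in a direction $\dot\xi=(\dot p,\dot q)$. Set $B=A_{\dot\xi}$ and $B(e)=\int_eB$. On $\{\TT\ne0\}$, Equation~\eqref{equ:K} gives
\[
\partial\log\tau_\xi=\operatorname{Tr}(\partial K_\xi\,K_\xi^{-1})=-\sum_{e\in\EE}\nu_e^{-1}B(e)\,\varphi_\xi(e)\,K_\xi^{-1}((\bar e,is),(e,s)).
\]
As $B$ vanishes near $S$, Proposition~\ref{prop:inv} applies to all non-zero terms. The contributions of $\PP_{e,e}$ cancel exactly, by Proposition~\ref{prop:P}(ii) and because $B(\bar e)=-B(e)$. Writing $B=B_zdz+B_{\bar z}d\bar z$, we have $B(e)=2\delta\cos\theta_e\,(B_zu_e+B_{\bar z}\bar u_e+o(1))$. Therefore
\[
\partial\log\tau_\xi=\frac1\pi\sum_{e\in\EE}m_e\,(B_zu_e+B_{\bar z}\bar u_e)\big(r_\xi u_e+\overline{r_{-\bar\xi}u_e}\big)+o(1).
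\]
Grouping the edges by their origin and using~\eqref{equ:tel}, we see that the terms in $u_e^2$ and $\bar u_e^2$ contribute $o(1)$. The other terms form a Riemann sum. Hence $\partial\log\tau_\xi$ converges to $\mathcal I(\xi,\dot\xi)+\overline{\mathcal I(-\bar\xi,-\bar{\dot\xi})}$, where
\[
\mathcal I(\xi,\dot\xi)=\frac1{2\pi i}\int_\SI A_{\dot\xi}\wedge r_\xi\,dz.
\]
The Riemann bilinear relation and~\eqref{equ:Szego} give $\mathcal I(\xi,\dot\xi)=(\Omega\dot p+\dot q)\cdot\nabla_q\log\Theta[\xi]$. Differentiating the theta series, we find $\nabla_p\Theta=\Omega\nabla_q\Theta+2\pi iq\,\Theta$. Thus
\[
\mathcal I(\xi,\dot\xi)=\partial\log\Theta[\xi]-2\pi i\,q\cdot\dot p,\qquad
\overline{\mathcal I(-\bar\xi,-\bar{\dot\xi})}=\partial\log\overline{\Theta[\bar\xi]}+2\pi i\,q\cdot\dot p.
\]
We have shown that $d\log\tau_\xi\to d\log\TT$ locally uniformly on $\{\TT\ne0\}$. This set is connected, being the complement of a complex hypersurface, so the claim holds on it by integration.

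Any zero of $\TT$ is the center of a small circle, in some complex line, on which $\TT$ does not vanish. The functions $\tau_\xi$ are entire, so Cauchy's formula on this circle and on its nearby translates gives the convergence near that zero.
\end{proof}

\subsection{The signs and the main theorem}

By~\eqref{equ:KW}, Proposition~\ref{prop:ratio} determines the limit of $Z_\lambda/Z_{\lambda'}$ only up to sign. The sign is easy to find when no vertex has a cone angle larger than $2\pi$, and we reduce to this case by deforming the cones.

\begin{lemma}
\label{lemma:sign}
If $\Theta[\lambda]\ne0$, then $Z_\lambda(G_n,\nu)>0$ for large $n$.
\end{lemma}
\begin{proof}
First let $G$ be any isoradial graph with $\vartheta_v\le2\pi$ for all $v\in V(G)$. The matrix $T=\nu J^{-1}N$ is conjugate to $J^{-1}\nu^{1/2}N\nu^{1/2}$, and $J$ is unitary. By Lemma~\ref{lemma:norm}, $T$ has spectral radius at most $1$. So $Z_\lambda(G,\rho\nu)^2=\det(I-\rho T)$ does not vanish for $0\le\rho<1$. Since $Z_\lambda(G,0)=1$, we get $Z_\lambda(G,\nu)\ge0$.

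We return to $G_n$. For $t\in(0,1]$, replace $\theta_e$ by $t\theta_e$ on every edge with a singular endpoint, and glue the rhombi as before. This gives a flat surface $\SI_n^t$, and critical weights $\nu^t$ on the same graph. Map $\SI_n$ to $\SI_n^t$ affinely on each rhombus. The modified rhombi eventually leave every compact subset of $\SI\setminus S$. Hence $G_n\subset\SI_n^{t_n}$ converges to $\SI$ for {\em every\/} sequence $t_n$.

By Proposition~\ref{prop:inv}, we cannot have $Z_\lambda(G_n,\nu^{t_n})=0$ for infinitely many $n$. So for large $n$, the continuous function $t\mapsto Z_\lambda(G_n,\nu^t)$ has no zero in $(0,1]$. For small $t$, it is non-negative by the first paragraph. It is therefore positive at $t=1$.
\end{proof}

The first two theorems of the introduction now follow.

\begin{theorem}
\label{thm:main}
Let $G_n$ be isoradial graphs converging to a flat surface $\SI$ of genus $g\ge1$, and set $\mathcal Z=2^{-g}\sum_\lambda|\Theta[\lambda]|$. Then
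\[
\frac{\tau_\xi(G_n,\nu)}{Z(G_n,\nu)^2}\longrightarrow\frac{\Theta[\xi]\,\overline{\Theta[\bar\xi]}}{\mathcal Z^2}\qquad\text{and}\qquad\frac{Z_\lambda(G_n,\nu)}{Z(G_n,\nu)}\longrightarrow\frac{|\Theta[\lambda]|}{\mathcal Z},
\]
locally uniformly in $\xi\in\C^{2g}$, and for all $\lambda\in\{0,\frac12\}^{2g}$. Moreover, the critical random even subgraph $\gamma_n$ satisfies, for all $h\in H_1(\SI;\Z_2)$,
\[
\mathbb P([\gamma_n]=h)\longrightarrow\frac1{4^g\mathcal Z}\sum_\lambda(-1)^{\qq_\lambda(h)}|\Theta[\lambda]|.
\]
\end{theorem}
\begin{proof}
Choose $\lambda_0$ with $\Theta[\lambda_0]\ne0$, and set $C_n=Z_{\lambda_0}(G_n,\nu)/|\Theta[\lambda_0]|$. This is positive for large $n$, and $\tau_\xi/C_n^2\to\TT(\xi)$ by Proposition~\ref{prop:ratio}. Equation~\eqref{equ:KW} and Lemma~\ref{lemma:sign} then give $Z_\lambda/C_n\to|\Theta[\lambda]|$ for every $\lambda$. The spin structures with $\Arf(\lambda)=1$ have $\Theta[\lambda]=0$, so~\eqref{equ:KW} also gives $Z/C_n\to\mathcal Z$. The first two limits follow.

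The quadratic forms differ from one another by all the linear forms. By Fourier inversion, the even subgraphs in the class $h$ have total weight $4^{-g}\sum_\lambda(-1)^{\qq_\lambda(h)}Z_\lambda$, and this gives the last limit.
\end{proof}

\begin{remark}
\label{rem:Bas}
Kac-Ward determinants can be written as Kasteleyn determinants of an auxiliary bipartite graph~\cite{Cim3}. Proposition~\ref{prop:ratio} is thus of the same nature as Basok's result on dimers~\cite{Bas}. Any statement transferred from there would, however, keep the assumptions on the cone angles, on their generic position and on the regularity of the graphs, and would concern only the squares $Z_\lambda^2$. In~\cite{Bas}, the inverse operator is analyzed at the cone points by means of multivalued discrete holomorphic functions. Here this analysis is replaced by Proposition~\ref{prop:sing}, which uses no information on the graph near $S$. This is why the cone angles are arbitrary, and it is also what allows the deformation in Lemma~\ref{lemma:sign}. No genericity is needed because we let $\xi$ be complex and go around the zeros of $\TT$.
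\end{remark}

\subsection{Comparison with the discrete Laplacian}

We now fix an isoradial graph $G\subset\SI$ such that $\vartheta_v$ is an odd multiple of $2\pi$ for all $v\in V$, and follow the conventions of~\cite{Cim2}. Let $\varphi\colon\EE\to S^1$ be a cocycle representing a non-trivial character. The Laplacian
\[
(\Delta^\varphi f)(v)=\sum_{e\in\EE_v}c_e\,\big(f(v)-\varphi(e)f(t(e))\big)
\]
is then positive definite. On the Hermitian space with orthonormal basis $\EE$, let $\rr$ send $e$ to the next edge counterclockwise around $o(e)$, and let $\jj$ send $e$ to $\varphi(e)\bar e$. By \cite[Lemma~4.2]{Cim2}, the Kac-Ward determinant of that paper is
\begin{equation}
\label{equ:M}
\tau^\varphi(G,\nu)=2^{|E|-|V|}\prod_{e\in E}\frac{\cos^2\theta_e}{1+\cos\theta_e}\,\det M,\qquad M=I-\rr+i(\jj-\rr)c.
\end{equation}

Let $\Pi=\frac12(I-\jj)$, and let $\Pi_0$ be the orthogonal projection onto $\ker(I-\rr)$. The spaces of twisted cycles and boundaries are
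\[
\mathcal C=\{x\,|\,\jj x=-x,\ \Pi_0x=0\}\quad\supset\quad\mathcal B=\{(I-\rr)w\,|\,\rr w=\jj w\}.
\]
Let $D$ be the skew-Hermitian operator equal to $(I-\rr)^{-1}(I+\rr)$ on $\ker\Pi_0$ and to zero on its orthogonal complement. If the edges at each vertex are numbered counterclockwise, then for $x,x'\in\mathcal C$,
\[
\langle Dx,x'\rangle=\sum_{v\in V}\sum_{1\le k<l\le d_v}\big(x_{v,k}\,\overline{x'_{v,l}}-x_{v,l}\,\overline{x'_{v,k}}\big),
\]
which is twice the intersection number of the two cycles. Define $\Xi^\varphi\colon\mathcal C\to\mathcal C$ by
\[
\langle c^{-1}\Xi^\varphi x,x'\rangle=\langle Dx,x'\rangle\qquad\text{for all }x'\in\mathcal C.
\]

\begin{theorem}
\label{thm:Delta}
The operator $\Xi^\varphi$ vanishes on $\mathcal B$, and so acts on the twisted homology $\mathcal C/\mathcal B$, which has dimension $2g-2$. If $n_3$ is the number of $v\in V$ with $\vartheta_v/2\pi\equiv3\pmod 4$, then
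\[
\tau^\varphi(G,\nu)=(-1)^{n_3}\,2^{|E|-|V|}\prod_{e\in E}\frac{\cos\theta_e}{1+\cos\theta_e}\,\det\Delta^\varphi(G,c)\,\det(I-i\,\Xi^\varphi).
\]
\end{theorem}

For $g=1$ the last factor is equal to $1$, and we recover \cite[Theorem~4.6]{Cim2}. Other identities between twisted Laplacians and homological data can be found in~\cite{LLY}.

\begin{proof}
Put $M_t=I-t\rr-i(I+t\rr)c\Pi$. Checking on the two eigenspaces of $\jj$, we find $M=M_1(I+ic(I-\Pi))$. Hence $\det M=\prod_{e\in E}(1+ic_e)\det M_1$. For $0<t<1$,
\[
\det M_t=\prod_{v\in V}(1-t^{d_v})\,\det\big(I-ic^{1/2}\Pi D_t\,c^{1/2}\big),
\]
where the last determinant is taken on the image of $\Pi$, and
\[
D_t=(I-t\rr)^{-1}(I+t\rr)=\frac{1+t}{1-t}\,\Pi_0+D+o(1)\qquad\text{as }t\to1.
\]
Let $b$ be the restriction of $\Pi_0c^{1/2}$ to the image of $\Pi$. The divergent part of $c^{1/2}\Pi D_t\,c^{1/2}$ is $\frac{1+t}{1-t}b^*b$. In the orthonormal basis $d_v^{-1/2}\sum_{e\in\EE_v}e$ of $\ker(I-\rr)$, the operator $bb^*=\Pi_0c\Pi\Pi_0$ has entries $\frac12(d_vd_{v'})^{-1/2}\Delta^\varphi_{v,v'}$, up to transposition. So $b$ has rank $|V|$. Moreover, $c^{1/2}$ maps $\ker b$ onto $\mathcal C$, and conjugates the compression of $c^{1/2}Dc^{1/2}$ to $\ker b$ into $\Xi^\varphi$.

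Splitting the image of $\Pi$ into $\ker b$ and its orthogonal complement, we get
\begin{align*}
\det M_1&=\lim_{t\to1}\prod_{v\in V}(1-t^{d_v})\Big(\frac{-2i}{1-t}\Big)^{|V|}\det(bb^*)\det(I-i\,\Xi^\varphi)\\
&=(-i)^{|V|}\det\Delta^\varphi\,\det(I-i\,\Xi^\varphi).
\end{align*}
The formula now follows from~\eqref{equ:M}, since
\[
\prod_{e\in E}\cos\theta_e\,(1+ic_e)=\prod_{v\in V}e^{i\vartheta_v/4}=i^{|V|}(-1)^{n_3}.
\]

If $x=(I-\rr)w$ with $\rr w=\jj w$, then $Dx=(I+\jj)w$ modulo the image of $\Pi_0$. This is orthogonal to $\mathcal C$, so $\Xi^\varphi x=0$. Finally, the cycles of the weighted permutation $\rr^{-1}\jj$ are the faces of $G$, along which $\varphi$ is trivial. The solutions of $\rr w=\jj w$ thus form a space of dimension $|V(G^*)|$. The map $I-\rr$ is injective on it, because a non-zero vector fixed by $\rr$ and $\jj$ would trivialize $\varphi$. Hence $\dim\mathcal C/\mathcal B=|E|-|V|-|V(G^*)|=2g-2$.
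\end{proof}

\subsection{Comparison with the $\overline\partial$-torsion}

In \cite[Subsection~4.4]{Cim2}, it is suggested informally that $\tau^\varphi(G,\nu)$ is a discrete analog of $T(\SI,\varphi)^2$, where $T$ is the Ray-Singer torsion~\cite{RS} of the flat line bundle defined by $\varphi$. Theorem~\ref{thm:main} shows how this should be read.

For $g\ge2$, the ratios of these two quantities do not agree in the limit. Indeed, $T(\SI,\varphi)$ is positive for every non-trivial $\varphi$, whereas $\TT$ vanishes on a subset of real dimension $2g-2$ of the torus of unitary characters. On the other hand, for real $\xi$, the squared torsion of the {\em spin\/} bundle $L$ twisted by $\varphi_\xi$ is proportional to $|\Theta[\xi]|^2$~\cite{AMV}. It is therefore this torsion that the critical Kac-Ward determinant discretizes. The two families of bundles coincide exactly when $L$ has degree zero, that is, on the torus.

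\end{document}
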